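\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\naf}{\mathit{not}\ }
\newcommand{\N}{\mathbb{N}}
\newcommand{\exptime}{\textsc{exptime}}
\newcommand{\nexptime}{\textsc{nexptime}}

\title{A Short Proof of Decidability for Forest Logic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forest Logic Programs (FoLPs) are a fragment of Open Answer Set Programming with tree-shaped rules, constants, inequalities, and unrestricted recursion. Feier and Heymans showed that satisfiability w.r.t.\ FoLPs is decidable in double exponential time and that FoLPs have the bounded finite model property. We give a short, self-contained proof of this theorem. A single construction turns any open answer set into one of exponential size, and a lexicographic ranking shows that the result is again minimal. No tableaux, automata, or forest models are needed. Adding an elimination procedure to the same construction also gives the optimal \exptime{} bound, which Feier and Eiter obtained using fully enriched automata.
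\end{abstract}

\section{Introduction}
\label{sec:intro}

Open Answer Set Programming (OASP) is one of the formalisms proposed for combining ontologies with rules. It keeps the stable model semantics of \citet{GL88}, but lets the universe contain individuals that the program does not name. OASP is undecidable in general. The fragment of \emph{Forest Logic Programs (FoLPs)} \citep{HNV07} restricts rules to a tree shape and can still simulate the Description Logic $\mathcal{SHOQ}$.

The main theorem of \citet{FH13} is that satisfiability w.r.t.\ FoLPs has a sound, complete, and terminating algorithm running in double exponential time, and that a universe of double exponential size always suffices. The obstacle to a proof by merging similar individuals is that every atom of an open answer set needs a finite derivation.

\begin{example}
\label{ex:chain}
In the following program, $p$ holds for the individuals from which an $f$-path leads to $g$:
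\[
\begin{array}{rcl@{\qquad\qquad}rcl}
p(X) &\gets& g(X) & g(X)\lor \naf g(X) &\gets& \\
p(X) &\gets& f(X,Y),\,p(Y) & f(X,Y)\lor \naf f(X,Y) &\gets&
\end{array}
\]
One open answer set has universe $\{x_0,x_1,\ldots\}$ and consists of $g(x_0)$ and all atoms $p(x_i)$ and $f(x_{i+1},x_i)$. The individuals $x_1,x_2,\ldots$ satisfy the same unary predicates. If we keep only $x_7$ among them, and redirect its outgoing arc to $x_7$ itself, all rules remain satisfied. However, $p(x_7)$ now depends on itself and has no derivation.
\end{example}

Here one should have kept $x_1$, for which $p$ is derived first. With several predicates, no individual need be first for all of them, and derivations may also pass through constants, which cannot be duplicated. Our remedy is to classify pairs of an individual and a moment of the derivation, and to keep an earliest pair from each class. The contributions are the following:
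\begin{itemize}
\item In Section~\ref{sec:algorithm} we use this idea to shrink any open answer set to single exponential size. The theorem of Feier and Heymans then follows by exhaustive search, which takes the place of their tableau.
\item In Section~\ref{sec:exptime} we replace the search by an elimination procedure running in exponential time. This matches the optimal bound of \citet{FE15}. It is not needed for the main theorem.
\end{itemize}
What is new is the proof; the complexity bounds are known. The proof does not depend on any earlier result.

Sections~\ref{sec:prelim} and~\ref{sec:folp} define the semantics and the fragment, and state the theorem. After the two sections just described, Section~\ref{sec:related} compares the argument with earlier ones and credits the ideas it borrows. Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}
\label{sec:prelim}

A \emph{term} is a constant or a variable, and an \emph{atom} is a predicate applied to terms. A \emph{literal} is an atom $A$, a negated atom $\naf A$, or an inequality $s\neq t$ between terms. A \emph{rule} has a finite disjunction of atoms and negated atoms as its head, and a finite conjunction of literals as its body. It is a \emph{constraint} if the head is empty. A \emph{program} $P$ is a finite set of rules, and $|P|$ is its length.

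A \emph{universe} for $P$ is a non-empty countable set $U$ containing the constants of $P$. Its other elements are called \emph{anonymous}. An \emph{instance over $U$} of a rule is obtained by substituting elements of $U$ for its variables, and $P_U$ is the set of all instances over $U$ of rules of $P$. An \emph{interpretation} is a set $M$ of atoms formed from predicates of $P$ and elements of $U$. It makes $A$ true if $A\in M$, it makes $\naf A$ true if $A\notin M$, and it makes $x\neq y$ true if $x$ and $y$ are different elements. It \emph{satisfies} an instance if some head literal is true or some body literal is false.

To form the \emph{reduct} $P_U^M$, keep the instances in which all negated atoms and inequalities of the body are true and all negated atoms of the head are false, and erase these literals from them. The pair $(U,M)$ is an \emph{open answer set} of $P$ if $M$ is a subset minimal model of $P_U^M$. It \emph{satisfies} a unary predicate $p$ if $p(x)\in M$ for some $x$. Finally, $p$ is \emph{satisfiable w.r.t.\ $P$} if some open answer set of $P$ satisfies it.

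We write $\N=\{0,1,2,\ldots\}$. The set $\N^3$ is always ordered lexicographically, which is a well-order.

\section{Forest Logic Programs}
\label{sec:folp}

\begin{definition}
\label{def:folp}
A \emph{FoLP} is a program with unary and binary predicates in which each rule is either a \emph{free rule}
\[
a(s)\lor\naf a(s)\gets \qquad\text{or}\qquad f(s,t_1)\lor\naf f(s,t_1)\gets
\]
or a \emph{non-free rule}
\[
H\gets \beta(s),\ \bigl(\gamma_m(s,t_m),\,\delta_m(t_m)\bigr)_{1\le m\le k},\ \psi .
\]
Here $\beta$ and the $\delta_m$ are sets of possibly negated unary predicates, the $\gamma_m$ are sets of possibly negated binary predicates, and $\psi$ is a set of inequalities $t_i\neq t_j$. The head $H$ is $a(s)$, or is empty, or is $f(s,t_1)$, in which case $k=1$. Moreover:
\begin{enumerate}
\item[(F1)] in every rule, the variables among $s,t_1,t_2,\ldots$ are pairwise distinct;
\item[(F2)] in a non-free rule, if $t_m$ is a variable then $\gamma_m$ contains an unnegated predicate.
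\end{enumerate}
\end{definition}

This is the definition of \citet{FH13}, except that we allow constraints to have the same bodies as other rules.

We write $r[x;y_1,\ldots,y_k]$, or $r[x;\vec y\,]$, for the instance of $r$ in which $s$ has value $x$ and $t_m$ has value $y_m$. We call $x$ its \emph{centre} and the $y_m$ its \emph{successors}. By (F1), the only restriction on these values is that a constant has itself as value. According to its place in the rule, an atom of the instance is a \emph{centre atom} $q(x)$, an \emph{arc atom} $f(x,y_m)$, or a \emph{successor atom} $q(y_m)$. If $y_m=x$, the same atom may occur in two places, and we treat the occurrences separately.

A \emph{support} of an atom $A\in M$ is an instance $A\lor\naf A\gets$ of a free rule, or a non-free instance whose head is $A$ and whose body is true in $M$. Its \emph{premises} are the unnegated atoms of its body. A \emph{ranking} of $M$ is a map from $M$ to a well-ordered set such that every $A\in M$ has a support all of whose premises have smaller rank than $A$. The next lemma is the familiar description of answer sets as well-supported models \citep{Fages91}.

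\begin{lemma}
\label{lem:rank}
Let $P$ be a FoLP. A pair $(U,M)$ is an open answer set of $P$ iff $M$ satisfies all non-free instances over $U$ and has a ranking. In that case it has a ranking with values in $\{1,2,\ldots\}$.
\end{lemma}

\begin{proof}
Free rules contribute to $P_U^M$ only facts that belong to $M$. So $M$ is a model of $P_U^M$ iff it satisfies all non-free instances. Assume that it does. A support of $A$ contributes a rule that derives $A$ from the premises. Hence, if $M$ has a ranking, induction on the rank shows that every model of $P_U^M$ contains $M$, and $M$ is minimal.

Conversely, let $M$ be minimal. Put $M_0=\emptyset$, and let $M_{i+1}$ consist of the atoms of $M$ that have a support with all premises in $M_i$. These sets increase. If the body of a rule of $P_U^M$ lies in their union, it lies in some $M_i$. Since $M$ is a model, the rule then has a head in $M$ and comes from a support of that head, which is therefore in $M_{i+1}$. So the union is a model of $P_U^M$ and equals $M$. Rank each $A$ by the least $i$ with $A\in M_i$.
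\end{proof}

From now on $P$ is a FoLP, $C$ is its set of constants, $n$ is its number of unary predicates, and $k_P$ is the largest number of successor terms in one of its rules. Put
\[
K=n|C|,\qquad d=\max(1,nk_P),\qquad b=|C|+d\,(2K+3)^n .
\]
Note that $b\le 2^{O(|P|\log|P|)}$.

\begin{theorem}
\label{thm:main}
For every open answer set of a FoLP $P$ there is an open answer set of $P$ that satisfies the same unary predicates and whose universe has at most $b$ elements. Satisfiability of a unary predicate w.r.t.\ a FoLP is decidable in deterministic double exponential time.
\end{theorem}

\section{An Algorithm for Forest Logic Programs}
\label{sec:algorithm}

To check satisfiability of $p$, the algorithm takes one universe of each possible size up to $b$ and runs through all interpretations over it. It accepts if it finds an open answer set that satisfies $p$.

Only completeness requires work. Fix any open answer set $(U,M)$ of $P$ and a ranking $\rho:M\to\{1,2,\ldots\}$. For each $A\in M$, fix a \emph{chosen support} whose premises have smaller rank than $A$. We think of $\rho(A)$ as the time at which $A$ is derived.

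\subsection{Weights and Snapshots}

The \emph{level} of $A\in M$ counts the unary atoms about constants that are derived before $A$:
\[
\ell(A)=\bigl|\{\,q(c)\in M \mid c\in C,\ \rho(q(c))<\rho(A)\,\}\bigr| .
\]
The \emph{weight} of $A$ at time $\theta\in\N\cup\{\infty\}$ also records whether $A$ has been derived by then:
\[
w_\theta(A)=
\begin{cases}
2\ell(A) & \text{if } \rho(A)\le\theta,\\
2\ell(A)+1 & \text{if } \rho(A)>\theta.
\end{cases}
\]
All weights lie in $W=\{0,\ldots,2K+1\}$. We shall let time run backwards and restart when it reaches zero. Accordingly, put $\theta^-=\theta-1$ for positive integers $\theta$, and $0^-=\infty$.

\begin{lemma}
\label{lem:weight}
Let $A,B\in M$ with $\rho(B)<\rho(A)$, and let $\theta\in\N$. Then
\begin{enumerate}
\item[(a)] $w_\theta(B)\le w_\theta(A)$;
\item[(b)] $w_0(B)<w_\theta(A)$ if $B=q(c)$ with $c\in C$;
\item[(c)] $w_{\theta^-}(B)\le w_\theta(A)$, and the inequality is strict if $\theta=0$.
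\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ell(B)\le\ell(A)$. Part (a) follows because $\rho(B)>\theta$ implies $\rho(A)>\theta$. In (b), the atom $B$ is counted in $\ell(A)$ but not in $\ell(B)$, so $2\ell(B)+1<2\ell(A)$. For $\theta>0$, part (c) follows because $\rho(B)>\theta-1$ implies $\rho(A)>\theta$. For $\theta=0$, we have $w_\infty(B)=2\ell(B)<2\ell(A)+1=w_0(A)$.
\end{proof}

\begin{definition}
The \emph{snapshot} $\sigma(x,\theta)$ of $x\in U$ at time $\theta\in\N\cup\{\infty\}$ is the partial map $q\mapsto w_\theta(q(x))$, defined for the unary predicates $q$ with $q(x)\in M$.
\end{definition}

Let $S$ be the set of all snapshots of anonymous elements, so that $|S|\le(2K+3)^n$. For each $\tau\in S$ choose an anonymous $x_\tau$ and a time $\theta_\tau$ such that
\[
\sigma(x_\tau,\theta_\tau)=\tau \qquad\text{and $\theta_\tau$ is least among all such pairs.}
\]
This time is finite, since $\sigma(x,\infty)=\sigma(x,\theta)$ for all sufficiently large $\theta\in\N$.

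\subsection{The Reduced Interpretation}
\label{sec:reduced}

The new universe consists of the constants and $d$ new anonymous elements for each snapshot:
\[
U'=C\cup\bigl(S\times\{1,\ldots,d\}\bigr).
\]
It is non-empty and has at most $b$ elements. Each $u\in U'$ imitates an element $\pi(u)\in U$ at a time $\theta(u)\in\N$:
\[
\pi(c)=c,\quad \theta(c)=0\quad\text{for } c\in C;\qquad\qquad \pi(\tau,i)=x_\tau,\quad \theta(\tau,i)=\theta_\tau .
\]

Let $N_u\subseteq U$ consist of $C$ and the successors of the chosen supports of the unary atoms $q(\pi(u))\in M$. It has at most $d$ anonymous elements. List them without repetition as $z_1,z_2,\ldots$, and define $h_u:N_u\to U'$ by
\[
h_u(c)=c\quad\text{for } c\in C,\qquad\qquad h_u(z_i)=\bigl(\sigma(z_i,\theta(u)^-),\,i\bigr).
\]
The index $i$ makes $h_u$ injective. The \emph{reduced interpretation} is
\[
M'=\{\,q(u)\mid u\in U',\ q(\pi(u))\in M\,\}\ \cup\ \{\,f(u,h_u(y))\mid u\in U',\ y\in N_u,\ f(\pi(u),y)\in M\,\}.
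\]
Each $A\in M'$ comes from a unique atom $\bar A\in M$ in this definition, namely $q(\pi(u))$ or $f(\pi(u),y)$. If $u$ is the first argument of $A$, we put
\[
w(A)=w_{\theta(u)}(\bar A),\qquad\qquad \rho'(A)=\bigl(w(A),\ \theta(u),\ \rho(\bar A)\bigr)\in\N^3 .
\]
We will show that $\rho'$ is a ranking of $M'$.

\subsection{Illustration of the Construction}

In Example~\ref{ex:chain}, give rank $1$ to $g(x_0)$ and to the $f$-atoms, and rank $i+2$ to $p(x_i)$. There are no constants, so all levels are $0$. The snapshot $\tau_1=\{p\mapsto1\}$ occurs at time $0$, and we may choose $x_{\tau_1}=x_7$, the choice that failed before. The arc from $(\tau_1,1)$ now leads to $(\tau_2,1)$, where $\tau_2=\sigma(x_6,\infty)=\{p\mapsto0\}$. This snapshot first occurs for $x_1$, at time $3$. So the next arc leads to $(\tau_3,1)$, where $\tau_3=\sigma(x_0,2)=\{g\mapsto0,\ p\mapsto0\}$, and there $g$ holds. The three $p$-atoms on this path receive the ranks
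\[
(1,0,9)>(0,3,3)>(0,2,2).
\]

\subsection{Termination, Soundness, and Completeness}

\begin{proposition}[termination and soundness]
\label{prop:search}
The algorithm stops within double exponential time, and it accepts only if $p$ is satisfiable w.r.t.\ $P$.
\end{proposition}

\begin{proof}
There are at most $b\cdot 2^{|P|b^2}$ candidates, and each ground program has at most $|P|\,b^{k_P+1}$ rules. To test a candidate, compute the least model of the non-constraint rules of its reduct, compare that model with the candidate, and check the constraints. This takes exponential time. The algorithm accepts only after finding an open answer set that satisfies $p$.
\end{proof}

\begin{proposition}[completeness and bounded finite model property]
\label{prop:small}
The pair $(U',M')$ is an open answer set of $P$ that satisfies the same unary predicates as $(U,M)$. Consequently, the algorithm accepts every satisfiable $p$.
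\end{proposition}

\begin{proof}
\emph{1. Instances can be copied.} Let $u\in U'$ and $x=\pi(u)$. For all $y\in N_u$,
\begin{align*}
q(u)\in M' &\iff q(x)\in M,\\
f(u,h_u(y))\in M' &\iff f(x,y)\in M,\\
q(h_u(y))\in M' &\iff q(y)\in M.
\end{align*}
The first two equivalences hold by the definition of $M'$ and the injectivity of $h_u$. The third is immediate for $y\in C$. For anonymous $y$ it holds because $y$ and $\pi(h_u(y))$ have a snapshot in common, and hence satisfy the same unary predicates.

For each $c\in C$ we have $u=c$ iff $x=c$, and $h_u(y)=c$ iff $y=c$. So, for $\vec y$ in $N_u$, the expression $r[x;\vec y\,]$ is an instance over $U$ iff its \emph{copy} $r[u;h_u(\vec y\,)]$ is an instance over $U'$. Each literal of the copy has the same truth value in $M'$ as the corresponding literal has in $M$. For atoms and negated atoms this is what the equivalences say, and for inequalities it is the injectivity of $h_u$.

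\medskip
\emph{2. $M'$ satisfies all non-free instances.} Let $r[u;\vec v\,]$ be a non-free instance over $U'$ whose body is true in $M'$. By (F2), each $v_m$ is a constant or occurs in an atom $f(u,v_m)\in M'$. Either way it lies in the range of $h_u$. So the instance is a copy of an instance over $U$. That instance is satisfied by $M$, and hence the copy is satisfied by $M'$.

\medskip
\emph{3. $\rho'$ is a ranking of $M'$.} Let $A\in M'$ have first argument $u$. The chosen support of $\bar A$ has centre $\pi(u)$, and its successors lie in $N_u$. For unary $A$ this is the definition of $N_u$, and for $A=f(u,h_u(y))$ the only successor is $y$. By step 1, the copy of this support is a support of $A$.

Let $B$ be a premise of the copy, and let $B_0$ be the premise in the same place of the chosen support. Then $\rho(B_0)<\rho(\bar A)$, so Lemma~\ref{lem:weight} applies to $\bar A$, $B_0$, and $\theta(u)$. There are three cases.
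\begin{enumerate}
\item[(a)] \emph{$B_0$ is a centre atom or an arc atom.} Then $B$ has first argument $u$ and $\bar B=B_0$. So $w(B)\le w(A)$ by Lemma~\ref{lem:weight}(a), the second components of $\rho'(B)$ and $\rho'(A)$ agree, and $\rho(\bar B)<\rho(\bar A)$.

\item[(b)] \emph{$B_0$ is a successor atom $q(c)$ with $c\in C$.} Then $B=q(c)$, and $w(B)=w_0(B_0)<w(A)$ by Lemma~\ref{lem:weight}(b).

\item[(c)] \emph{$B_0$ is a successor atom $q(y)$ with $y$ anonymous.} Then $B=q(v)$ with $v=h_u(y)$, and
\[
\sigma(\pi(v),\theta(v))=\sigma(y,\theta(u)^-).
\]
Evaluating both sides at $q$ gives $w(B)=w_{\theta(u)^-}(B_0)$. If $\theta(u)=0$, Lemma~\ref{lem:weight}(c) gives $w(B)<w(A)$. If $\theta(u)>0$, it gives $w(B)\le w(A)$, and moreover $\theta(v)\le\theta(u)-1$, because $\theta(v)$ is the earliest time at which an anonymous element has this snapshot.
\end{enumerate}
In each case $\rho'(B)<\rho'(A)$.

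\medskip
By Lemma~\ref{lem:rank}, $(U',M')$ is an open answer set. If $p(u)\in M'$, then $p(\pi(u))\in M$. If $p(x)\in M$, then $p(u)\in M'$, where $u=x$ for $x\in C$ and $u=(\sigma(x,0),1)$ otherwise. As $|U'|\le b$, the pair $(U',M')$ is one of the candidates of the algorithm, up to renaming anonymous elements.
\end{proof}

Propositions~\ref{prop:search} and~\ref{prop:small} prove Theorem~\ref{thm:main}. Guessing the candidate instead of searching for it shows that the problem is in \nexptime.

\section{Reasoning in Exponential Time}
\label{sec:exptime}

The name $(\tau,i)$ of an anonymous element of $U'$ already determines its unary atoms and their weights. We can therefore start from all possible names, and discard those for which no suitable outgoing arcs exist.

\subsection{The Elimination Procedure}

Let $\Sigma$ be the set of all partial maps from the unary predicates of $P$ to $W$. Put $U^*=C\cup(\Sigma\times\{1,\ldots,d\})$, so that $|U^*|=b$. A \emph{labelling} is a map $\lambda:U^*\to\Sigma$ with $\lambda(\tau,i)=\tau$; only its values on $C$ can vary. A labelling determines a set of unary atoms and their weights:
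\[
M_\lambda=\{\,q(u)\mid u\in U^*,\ \lambda(u)(q)\text{ is defined}\,\},\qquad\qquad w(q(u))=\lambda(u)(q).
\]

\begin{definition}
Fix $\lambda$, and let $u\in U^*$ and $X,Y\subseteq U^*$. A \emph{justification of $u$ w.r.t.\ $(X,Y)$} consists of
\begin{itemize}
\item a set $E$ of atoms $f(u,v)$ with $v\in X$, in which at most $|C|+d$ different $v$ occur,
\item a weight $w(A)\in W$ for each $A\in E$, and
\item a strict linear order $\prec$ on the set $D$ of atoms of $M_\lambda\cup E$ with first argument $u$.
\end{itemize}
It must meet two conditions, in which instances are taken over $U^*$:
\begin{enumerate}
\item[(J1)] $M_\lambda\cup E$ satisfies every non-free instance with centre $u$.
\item[(J2)] Every $A\in D$ has a support in $M_\lambda\cup E$ such that each premise $B$ has $w(B)\le w(A)$ and, if $w(B)=w(A)$, either the first argument of $B$ is in $Y$, or $B\in D$ and $B\prec A$.
\end{enumerate}
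\end{definition}

A justification remains one when $X$ or $Y$ is enlarged. For $X\subseteq U^*$ we thus obtain an increasing sequence
\[
Y_0=\emptyset,\qquad Y_{j+1}=\{\,u\in X\mid u\text{ has a justification w.r.t.\ }(X,Y_j)\,\},
\]
whose union we call $G(X)$. For each labelling $\lambda$, the procedure starts with $X=U^*$ and replaces $X$ by $G(X)$ until $X$ no longer changes. It accepts if, for some $\lambda$, the final set $X$ includes $C$ and contains an element $u$ with $p(u)\in M_\lambda$.

\subsection{Termination, Soundness, and Completeness}

\begin{proposition}[termination]
The elimination procedure stops within exponential time.
\end{proposition}

\begin{proof}
There are $(2K+3)^{K}$ labellings. For each of them, $X$ shrinks at most $b$ times, and each sequence $(Y_j)$ grows at most $b$ times. Put $e=|C|+d$. In a justification of $u$, there are at most $(b+1)^e$ choices for the set of second arguments, $(2K+3)^{|P|e}$ for the weighted set $E$, and $(n+|P|e)!$ for the order. Conditions (J1) and (J2) involve at most $|P|\,b^{k_P}$ instances. Each of these numbers is at most $2^{|P|^{O(1)}}$, and so is their product.
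\end{proof}

\begin{proposition}[soundness]
If the elimination procedure accepts, then $p$ is satisfiable w.r.t.\ $P$.
\end{proposition}

\begin{proof}
Let $\lambda$ and $X=G(X)$ lead to acceptance. For $u\in X$, let $j(u)$ be the least $j$ with $u\in Y_j$. Fix a justification of $u$ w.r.t.\ $(X,Y_{j(u)-1})$, with atoms $E_u$ and order $\prec_u$. Put
\[
I=\{\,q(u)\in M_\lambda\mid u\in X\,\}\ \cup\ \bigcup_{u\in X}E_u .
\]
The sets $E_u$ are disjoint, so each atom of $I$ has a single weight. The literals of an instance over $X$ with centre $u$ have the same truth values in $I$ as in $M_\lambda\cup E_u$. By (J1), $I$ therefore satisfies all non-free instances over $X$.

Let $A\in I$ have first argument $u$, and take the support given by (J2). Each of its successors is a constant or the second argument of an atom of $E_u$. This follows from (F2) for a non-free rule, and for a free binary rule the atom is $A$ itself. So the support is an instance over $X$ and supports $A$ in $I$. By (J2), the map
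\[
A\mapsto\bigl(w(A),\ j(u),\ \text{the position of $A$ in }\prec_u\bigr)\in\N^3
\]
is a ranking of $I$. By Lemma~\ref{lem:rank}, $(X,I)$ is an open answer set, and it satisfies $p$.
\end{proof}

\begin{proposition}[completeness]
If $p$ is satisfiable w.r.t.\ $P$, then the elimination procedure accepts.
\end{proposition}

\begin{proof}
Apply Section~\ref{sec:reduced} to an open answer set that satisfies $p$, and take the labelling with $\lambda(c)=\sigma(c,0)$ for $c\in C$. Then $U'\subseteq U^*$, and $\lambda(u)=\sigma(\pi(u),\theta(u))$ for all $u\in U'$. Hence $M_\lambda$ and $M'$ have the same unary atoms over $U'$, with the same weights.

Every $u\in U'$ has a justification w.r.t.\ $\bigl(U',\{v\in U'\mid\theta(v)<\theta(u)\}\bigr)$. Indeed, let $E$ consist of the binary atoms of $M'$ with first argument $u$, with their weights $w$. Their second arguments lie in the range of $h_u$, which has at most $|C|+d$ elements. Order the atoms $A\in D$ by $\rho(\bar A)$, breaking ties arbitrarily. By (F2), a non-free instance with centre $u$ whose body is true in $M_\lambda\cup E$ is an instance over $U'$. So (J1) follows from step 2 in the proof of Proposition~\ref{prop:small}. Condition (J2) is what cases (a)--(c) of step 3 establish.

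Now let $U'\subseteq X$. By induction on $j$, every $u\in U'$ with $\theta(u)<j$ lies in $Y_j$, and so $U'\subseteq G(X)$. Thus no element of $U'$ is ever discarded. Since $C\subseteq U'$ and $(U',M')$ satisfies $p$, the procedure accepts.
\end{proof}

\section{Discussion and Related Work}
\label{sec:related}

The proof of \citet{FH13} starts from the forest model property of \citet{HNV07} and develops a tableau with six expansion rules and three applicability rules. Soundness requires a classification of the cycles that blocking might create. Completeness requires collapsing subtrees while preserving blocking pairs, and then counting the nodes left on a branch. The finite model bound comes last, as a consequence. We prove the bound first and start from an arbitrary open answer set. The only well-foundedness argument needed is then step 3 of Proposition~\ref{prop:small}. The same article also translates f-hybrid knowledge bases into FoLPs. That translation is independent of the decision procedure, and we do not revisit it.

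Later tableaux refine the original one. \citet{FH10} precompute building blocks of depth one, called unit completion structures, and the justifications of Section~\ref{sec:exptime} play a similar role. \citet{Feier12} adds a new redundancy rule and a caching rule, which save one exponential and give a \nexptime{} procedure; see also \citet{Feier14}. In our proof, the choice of earliest representatives does the work of blocking, redundancy, and caching.

\citet{FE15} settle the complexity as \exptime-complete by a reduction to the emptiness problem for fully enriched automata. That problem is solved by \citet{BLMV08} through two further reductions, first to two-way graded alternating parity tree automata and then to graded nondeterministic parity tree automata. Sections~\ref{sec:algorithm} and~\ref{sec:exptime} replace the forest model property, the encoding, and this automata theory.

Several ingredients are adapted from work on fixpoint logics. Ranking atoms by their derivation time corresponds to the signatures of \citet{SE89}. Obtaining a finite model from states with minimal annotations goes back to \citet{Kozen88}, who uses well-quasi-orders. The parity of our weights, together with the restart $0^-=\infty$, is a semantic form of the breakpoint construction of \citet{MH84}. Tracking pending obligations in that style also gives small models and an exponential time procedure for the alternation-free $\mu$-calculus \citep{HSE16}. Fixing information about the constants in advance is the usual treatment of nominals \citep{SV01,BLMV08}, and the elimination procedure follows the pattern of \citet{Pratt79} and \citet{EH85}. Our contribution is to combine the breakpoint and the position of an atom relative to the constants into one bounded weight, read off directly from a given open answer set, so that the smaller one comes with an explicit ranking.

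\section{Conclusions and Outlook}
\label{sec:conclusions}

Decidability and the bounded finite model property of FoLPs follow from one construction: keep an earliest representative of each snapshot, and turn time back by one step along each arc to an anonymous element. The resulting universe has $2^{O(|P|\log|P|)}$ elements, and satisfiability can be decided in exponential time.

The shape of the rules matters only in that an instance mentions just its centre, its successors, and the arcs leaving the centre, and that every anonymous successor is reached by a positive atom. Rules that also inspect incoming arcs, as inverse roles would require, are outside the argument, because redirecting an arc changes the predecessors of its target. It would be interesting to know for which such extensions a similarly direct proof exists.

\end{document}
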